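# Constraints on multi-TeV leptophilic dark matter from a lower bound on the electron flux

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dark matter annihilation into electron-positron pairs produces a hard cosmic-ray spectrum that ends at the dark matter mass. We prove a closed-form lower bound on this flux. It treats Compton scattering as a discrete Klein-Nishina process, holds for every spatial configuration of the magnetic and radiation fields below given ceilings, and is sharp at the spectral edge. We apply it to the H.E.S.S. electron spectrum without a background model. Provided that the true flux is at most twice the published fit, we find $\langle\sigma v\rangle\lesssim(1\text{–}2.6)\times10^{-23}\,\mathrm{cm^3/s}$ for masses between 5 and 40 TeV. At 20 TeV this is about eight times stronger than the background-free limit that satellite data allow. We also show that an earlier limit from the same data rests on a background that exceeds the measured flux. We do not improve the mass limit for thermal relics.

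## 1 Introduction

The H.E.S.S. Collaboration has followed the spectrum of cosmic-ray electrons and positrons up to 40 TeV [1], far beyond the range of AMS-02 [2], DAMPE [3] and CALET [4]. Above 1 TeV the spectrum falls as $E^{-4.5}$. The signal of leptophilic dark matter falls only as $E^{-2}$, so the highest energies are the most constraining.

Ali Cavasonza, Gast, Krämer, Pellen and Schael [5], following [6, 7], searched the AMS-02 data for a spectral edge on a twelve-parameter background. They excluded thermal relics that annihilate into $e^+e^-$ for masses $M\lesssim100$ GeV. Later analyses reported 150 GeV from Fermi-LAT electrons [8] and 380 GeV from AMS-02 positrons, in the default model of [9]. For heavy dark matter, the closest work is that of Hiroshima, Kohri, Paul and Sahu [10]. They find that the H.E.S.S. data give the leading cosmic-ray limit above 2 TeV.

Three difficulties arise at these masses. First, the astrophysical background is unknown, and the one adopted in [10] is incompatible with the data. Limits that use no background, *e.g.* [11], avoid this problem but have relied on AMS-02 positrons below 1 TeV. Second, existing limits treat energy losses as continuous, although one Compton scattering can remove much of an electron's energy. John and Linden [12] showed that discrete losses raise the spectral edge, using Monte Carlo simulations of a uniform medium. Third, the signal is computed either for uniform fields or for one chosen model of the Galaxy.

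We address the last two points with an inequality that covers discrete losses and inhomogeneous fields together. To our knowledge it is new. We address the first by requiring only that the background be non-negative.

Our result falls short in two respects. It does not raise the thermal mass limit of [9]. In addition, the numerical limits use the published fit to the H.E.S.S. spectrum rather than the event counts, so they are conditional on an assumption stated in section 4.

Section 2 states the flux bound, and section 3 proves it. Section 4 discusses the background and the data. The limits are derived and compared with other constraints in section 5, and section 6 contains our conclusions.

## 2 Dark matter signal

We consider self-conjugate dark matter with density $\rho(\mathbf x)$. Each annihilation yields electrons and positrons with a summed spectrum $dn/dE$. Their stationary density $N(\mathbf x,E)$ obeys

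$$
-\nabla\cdot\big[K(E)A(\mathbf x)\nabla N\big]-\partial_E\big[\beta(\mathbf x)E^2N\big]=\mathcal C[N]+Q(\mathbf x)\frac{dn}{dE},
\qquad Q=\frac{\rho^2\langle\sigma v\rangle}{2M^2}. \tag{1}
$$

The flux at Earth is $\Phi=cN(\mathbf x_\odot,E)/4\pi$. As usual at TeV energies, we neglect convection, reacceleration and losses in gas.

The diffusion coefficient $K(E)$ is any positive, non-decreasing function, and $A$ is a symmetric, positive definite tensor field. The synchrotron coefficient $\beta$ is $4\sigma_Tc/3m^2$ times the magnetic energy density, where $m$ is the electron rest energy.

The term $\mathcal C$ contains the gains and losses from scattering on isotropic photons of spectral density $n_\gamma(\mathbf x,\epsilon)$. In terms of the variable $q\in[0,1]$ of Blumenthal and Gould [13], a scattering takes $E$ to $E/(1+z)$, with $z=4\epsilon Eq/m^2$. Its rate is

$$
dR=\frac{3\sigma_Tc\,n_\gamma\,d\epsilon\,dq}{(1+z)^2}\left[G(q)+\frac{z^2(1-q)}{2(1+z)}\right],
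\qquad G(q)=2q\ln q+(1+2q)(1-q). \tag{2}
$$

Let $D$ be a cube of half-side $L$, centred on the Sun and contained in the diffusion zone. Inside $D$ we assume only the following ceilings on the fields:

- The magnetic energy density is at most $u_B$, so that $\beta\le\beta_B=4\sigma_Tc\,u_B/3m^2$.
- The photon density satisfies $n_\gamma(\mathbf x,\epsilon)\le\sum_in_i(\epsilon)$, where component $i$ has energy density $u_i$ and mean photon energy $\bar\epsilon_i$.

For a threshold $E_1<M$ we write $y=E_1/M$ and $K_1=K(E_1)$. We define an effective loss coefficient

$$
\bar\beta=\frac{4\sigma_Tc}{3m^2}\,\bar u,\qquad
\bar u=u_B+\sum_iu_i\,\frac{F\big(\min\{z_i,1-y\}\big)}{z_i}, \tag{3}
$$

where

$$
z_i=\frac{4\bar\epsilon_iE_1}{3m^2},\qquad F(z)=\frac{z(1+z+z^2)}{(1+z)^3}.
$$

The particle physics enters through the yield

$$
Y=\frac12\int_{E_1}^{M}dE_0\,\frac{dn}{dE_0}\left(1-\frac{E_1}{E_0}\right). \tag{4}
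$$

For annihilation into $e^+e^-$ at leading order, $Y=1-y$.

The halo enters through the solution $h(t,\mathbf x)$ of $\partial_th=K_1\nabla\cdot(A\nabla h)$ in $D$, with $h=\rho^2/\rho_\odot^2$ at $t=0$ and $h=0$ on the boundary. We denote by $H$ the infimum of $h(t,\mathbf x_\odot)$ over $0<t\le t_1$, where $t_1=(1-y)/(\beta_BE_1)$.

**Our main result is that, for all fields below these ceilings and every injection spectrum,**

$$
\int_{E_1}^{M}dE\,\frac{K(E)}{K_1}\,\Phi(E)\;\ge\;\frac{c}{4\pi}\,\frac{\rho_\odot^2\langle\sigma v\rangle}{M^2}\,\frac{H\,Y}{\bar\beta E_1}. \tag{5}
$$

For isotropic, uniform diffusion, $A=1$, the halo factor can be bounded explicitly. Suppose that $\rho^2$ is a convex function of $r^2$, and let $s=-d\ln\rho/d\ln r\ge0$ be the slope at the solar radius $r_\odot$. Then

$$
H\ge1-\frac{3s\lambda^2}{r_\odot^2}-6(1+s)\,e^{-L^2/2\lambda^2},\qquad\lambda^2=2K_1t_1 . \tag{6}
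$$

The NFW, Einasto, isothermal, Burkert and Moore profiles considered in [5] all meet this condition, because $\ln\rho$ is convex in $r^2$ for each of them.

## 3 Derivation of the flux bound

The solution of Eq. (1) is the density of particles that are injected at the rate $Q$ and then diffuse, radiate and scatter. We bound it by counting a subset of these particles. The difficulty is that position and energy are coupled: the diffusion depends on the energy, and the losses depend on the position. We remove the two couplings in turn.

*Energy-independent diffusion.* Let $\tilde N=NK(E)/K_1$, a rescaling akin to Syrovatskii's change of variable [14]. Substitution shows that $\tilde N$ obeys Eq. (1) with the same source, with $K$ replaced by $K_1$, and with all synchrotron and scattering rates at energy $E$ multiplied by $K_1/K(E)$. This factor is at most one for $E\ge E_1$.

In the rescaled problem, the path of a particle does not depend on its energy. The left-hand side of Eq. (5) equals $(c/4\pi)\int_{E_1}^M\tilde N(\mathbf x_\odot,E)\,dE$.

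*A bound on the scattering rate.* We follow the inverse energy $1/E$. Synchrotron radiation increases it at a rate of at most $\beta_B$. A scattering increases it by

$$
a=\frac{1+z}{E}-\frac1E=\frac{4\epsilon q}{m^2}. \tag{7}
$$

This step does not depend on $E$, even in the Klein-Nishina regime.

The inequality $-\ln q\le(1-q)/\sqrt q$ gives

$$
G(q)\ge(1-q)(1+2q-2\sqrt q)\ge\tfrac12(1-q).
$$

The square bracket in Eq. (2) is therefore at most $G(q)\,[1+z^2/(1+z)]$, and

$$
dR\le3\sigma_Tc\,n_\gamma\,G(q)\,\frac{F(z)}{z}\,d\epsilon\,dq .
$$

With $w=z/(1+z)$ we have $F=w-w^2+w^3$, and hence

$$
\frac{dF}{dz}=(1-w)^2(1-2w+3w^2)>0,\qquad
\frac{d}{dw}\frac{dF}{dz}=-4(1-w)(1-3w+3w^2)<0 .
$$

Thus $F$ is increasing and concave. Since $F(0)=0$, the ratio $F(z)/z$ decreases. For a particle in $D$ with $E\ge E_1$ we have $z=aE\ge aE_1$, so the rescaled scattering rate is at most

$$
d\nu=3\sigma_Tc\sum_in_i(\epsilon)\,G(q)\,\frac{F(aE_1)}{aE_1}\,d\epsilon\,dq . \tag{8}
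$$

This rate is finite and depends on neither position nor energy.

*A comparison process.* We construct the true scatterings by thinning [15]. Candidate events $(\epsilon,q)$ are drawn from a Poisson process of rate $\nu$, independent of the path. Each is accepted with probability equal to the ratio of the true rescaled rate to $d\nu$. Define

$$
S_t=\beta_Bt+\sum_{\text{candidates up to time }t}a .
$$

As long as the particle is in $D$ and above $E_1$, its inverse energy has grown by at most $S_t$.

Consider a particle injected at $E_0>E_1$, and put $\Delta_0=1/E_1-1/E_0$. If the particle has stayed in $D$ and $S_t<\Delta_0$, it is still above $E_1$ at age $t$. These two conditions are independent. The density at the Sun, per unit age, of particles that satisfy the first is $Q(\mathbf x_\odot)\,h(t,\mathbf x_\odot)\,dn$. The second requires $t<\Delta_0/\beta_B\le t_1$. Discarding all other particles, we obtain

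$$
\int_{E_1}^M\tilde N(\mathbf x_\odot,E)\,dE\ge Q(\mathbf x_\odot)\,H\int_{E_1}^MdE_0\,\frac{dn}{dE_0}\int_0^\infty dt\;P(S_t<\Delta_0). \tag{9}
$$

*The residence time.* The last integral is the mean of the time $T$ at which $S$ first reaches $\Delta_0$. We bound it with the truncation argument familiar from renewal theory [16].

Let $\Delta=(1-y)/E_1$, so that $\Delta\ge\Delta_0$. Replacing each step $a$ by $\min\{a,\Delta\}$ gives a process $S'$ with the same passage time $T$. Its mean rate of growth is

$$
\mu=\beta_B+\int\min\{a,\Delta\}\,d\nu .
$$

The process $S'_t-\mu t$ is a martingale, and $T\le t_1$ is bounded. Optional stopping therefore gives $\mu\langle T\rangle=\langle S'_T\rangle\ge\Delta_0$.

It remains to show that $\mu\le\bar\beta$. Put $\zeta=aE_1$. Because $F(z)/z$ decreases,

$$
\min\{\zeta,1-y\}\,\frac{F(\zeta)}{\zeta}\le F\big(\min\{\zeta,1-y\}\big),
$$

and the right-hand side is concave in $\zeta$. Direct integration gives $\int_0^13G\,dq=1$ and $\int_0^13qG\,dq=1/3$. The mean of $\zeta$ over $3G(q)\,dq$ and the normalised photon spectrum $i$ is thus $z_i$. That component has number density $u_i/\bar\epsilon_i$, so Jensen's inequality yields

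$$
\mu\le\beta_B+\sum_i\frac{\sigma_Tc\,u_i}{\bar\epsilon_iE_1}\,F\big(\min\{z_i,1-y\}\big)=\bar\beta .
$$

Hence $\langle T\rangle\ge(1-E_1/E_0)/(\bar\beta E_1)$. Inserting this into Eq. (9) proves Eq. (5).

*The halo factor.* A convex function lies above its tangent, so

$$
\frac{\rho^2}{\rho_\odot^2}\ge g\equiv1-s\,\frac{r^2-r_\odot^2}{r_\odot^2},\qquad g\le1+s .
$$

For $A=1$, the value $h(t,\mathbf x_\odot)$ is the mean of $\rho^2/\rho_\odot^2$ at the end of a Brownian path from the Sun, where paths that have left $D$ count as zero. Therefore $h\ge\langle g\rangle-(1+s)P_{\rm exit}$. For $t\le t_1$ we have $\langle r^2\rangle\le r_\odot^2+3\lambda^2$. By the reflection principle, each of the six faces of $D$ is reached with probability at most $e^{-L^2/2\lambda^2}$. This proves Eq. (6).

*Sharpness.* Take injection at $E_0=M$ and let $E_1\to M$. Then $H\to1$ and $\bar\beta\to\beta_B$. In a uniform magnetic field equal to the ceiling, no particle stays above $E_1$ for longer than $t_1$, so the ratio of the two sides of Eq. (5) tends to one. The height of the edge is

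$$
\Phi(M^-)=\frac{c}{4\pi}\frac{\rho_\odot^2\langle\sigma v\rangle}{\beta_BM^4},
$$

and the photon fields drop out. This is the limiting form of the enhancement found numerically in [12].

## 4 Background and data

H.E.S.S. selected 265 574 electron-like events between 0.3 and 40 TeV [1]. Their spectrum is described by

$$
E^3\Phi_{\rm fit}=F_0\left(\frac{E}{\rm TeV}\right)^{3-\Gamma_1}\left[1+\left(\frac{E}{E_b}\right)^{1/\alpha_b}\right]^{-(\Gamma_2-\Gamma_1)\alpha_b}, \tag{10}
$$

with $F_0=126.1\ \mathrm{GeV^2\,m^{-2}\,sr^{-1}\,s^{-1}}$, $\Gamma_1=3.25$, $\Gamma_2=4.49$, $E_b=1.17$ TeV and $\alpha_b=0.21$. Residual hadrons are not subtracted, so the collaboration regards this spectrum as an upper limit on the electron flux. Dropping the 1 in the square bracket gives

$$
E^3\Phi_{\rm fit}\le153.2\,(E/{\rm TeV})^{-1.49}\ \mathrm{GeV^2\,m^{-2}\,sr^{-1}\,s^{-1}}. \tag{11}
$$

Ref. [10] adds the signal to a fixed background, given in its Eq. (2.14), and varies only the cross section. At TeV energies, the primary electron term of that background is $0.05\,(E/{\rm GeV})^{-3.25}\ \mathrm{GeV^{-1}cm^{-2}sr^{-1}s^{-1}}$. In the units of Eq. (11), this gives $E^3\Phi=50$ at 10 TeV and 38 at 30 TeV. The H.E.S.S. fit gives 5.0 and 0.96. The model of [10], as described there, thus exceeds the measurement by a factor of at least 10 to 40 for every non-negative cross section.

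For data $d_j$ with errors $\sigma_j$, background $b_j$ and signal $s_j$, one has

$$
\chi^2-\chi^2_{\rm no\ signal}=\sum_j\frac{2s_j(b_j-d_j)+s_j^2}{\sigma_j^2}.
$$

An overestimated background increases the linear term and so tightens the apparent limit. A shift of 2.71 in this $\chi^2$ does not define a 95% confidence limit. We therefore do not use the H.E.S.S. curve of [10] as a benchmark, and we do not claim that our numbers lie below it.

We subtract no background. Our input from the data is the assumption that, for the thresholds used below, the total flux satisfies

$$
\int_{E_1}^{40\,\rm TeV}\!dE\left(\frac{E}{E_1}\right)^{1/3}\Phi_{\rm tot}\le\kappa\times4.86\times10^{-5}\left(\frac{E_1}{\rm TeV}\right)^{-3.49}\mathrm{m^{-2}\,sr^{-1}\,s^{-1}}. \tag{12}
$$

For $\kappa=1$, the right-hand side is the same weighted integral of Eq. (11), extended to infinity.

We take $\kappa=2$ and $E_1\le10$ TeV, for the following reason. The fit integrates to at most $8.4\times10^{-4}\ \mathrm{m^{-2}sr^{-1}s^{-1}}$ above 0.3 TeV, which implies a mean exposure of about $3.2\times10^8\ \mathrm{m^2\,sr\,s}$. With this exposure, the fit corresponds to 4.5 events above 10 TeV. The 95% Poisson upper limit for four events is 9.15, about twice as many. Lower thresholds or a larger exposure would need a smaller allowance.

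This argument motivates the value of $\kappa$, but it does not assign an exact confidence level to Eq. (12).

## 5 Constraints on the annihilation cross section

We take $\rho_\odot=0.4\ \mathrm{GeV/cm^3}$, $r_\odot=8.2$ kpc and $s\le2$. As the magnetic ceiling we use the local field of [9], $5.7\ \mu$G, for which $u_B=0.807\ \mathrm{eV/cm^3}$. As photon ceilings we use the four thermal components of [12]. Their energy densities are $u_i=0.26,\ 0.41,\ 0.56,\ 0.10\ \mathrm{eV/cm^3}$, at temperatures $T_i=2.7,\ 20,\ 5000,\ 20\,000$ K. With $\bar\epsilon_i=2.70\,k_BT_i$,

$$
z_i=1.19\times10^{-3}\,\frac{T_i}{\rm K}\,\frac{E_1}{\rm TeV},\qquad
\bar\beta=1.018\times10^{-16}\,\frac{\bar u}{\rm eV/cm^3}\ \mathrm{GeV^{-1}s^{-1}}.
$$

For the diffusion we take $A=1$ and $L=2$ kpc. We assume that $K(10\,{\rm TeV})\le3\ \mathrm{kpc^2/Myr}$ and that $K$ grows no faster than $E^{1/3}$ at TeV energies. This covers the updated MIN, MED and MAX models [17] used in [10]. They have $K(10\,{\rm TeV})=1.04$, 1.77 and $2.96\ \mathrm{kpc^2/Myr}$, high-energy indices between 0.30 and 0.32, and half-heights above 2.5 kpc.

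We choose $E_1=\min\{0.7M,\ 10\ {\rm TeV}\}$. For $5\le M/{\rm TeV}\le40$ this gives $t_1\le0.0331$ Myr and $\lambda^2\le0.20\ \mathrm{kpc^2}$. Equation (6) then implies $H\ge0.98$.

We include photon radiation in the annihilation at first order, in the leading-logarithmic approximation [18]. Each lepton carries a fraction $\xi$ of the energy $M$, with the distribution

$$
\delta(1-\xi)+\eta\left[\frac{1+\xi^2}{2(1-\xi)}\right]_+,\qquad
\eta=\frac\alpha\pi\left(\ln\frac{4M^2}{m^2}-1\right)\le0.086 .
$$

Inserting this into Eq. (4) and using $(1+\xi^2)/2\le1$, we find

$$
Y\ge1-y-\eta\left[\int_y^1\frac{y\,d\xi}{\xi}+\int_0^y\frac{(1-y)\,d\xi}{1-\xi}\right]
=1-y+\eta\,\big[y\ln y+(1-y)\ln(1-y)\big]. \tag{13}
$$

We omit electroweak corrections, which [5] finds to be of order 10% at multi-TeV masses. They would enter only through $Y$.

Since the background is non-negative, Eqs. (5) and (12) combine to give

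$$
\langle\sigma v\rangle\le1.33\times10^{-24}\ \frac{\rm cm^3}{\rm s}\;\frac{\kappa}{Y}\;\frac{\bar u}{\rm eV/cm^3}
\left(\frac{0.4\ \rm GeV/cm^3}{\rho_\odot}\right)^{2}\left(\frac{M}{\rm TeV}\right)^2\left(\frac{E_1}{\rm TeV}\right)^{-2.49}. \tag{14}
$$

The resulting limits are listed in Table 1.

| $M$ [TeV] | $E_1$ [TeV] | $\bar u$ [eV/cm³] | $Y$ | Eq. (14), $\kappa=2$ | CMB |
|---|---|---|---|---|---|
| 5 | 3.5 | 1.42 | 0.247 | 17 | 4 |
| 10 | 7 | 1.37 | 0.247 | 12 | 8 |
| 20 | 10 | 1.34 | 0.440 | 10.5 | 16 |
| 30 | 10 | 1.34 | 0.611 | 17 | 24 |
| 40 | 10 | 1.34 | 0.701 | 26 | 32 |

*Table 1: Upper limits on the cross section for annihilation into $e^+e^-$. The last two columns are in units of $10^{-24}\,\mathrm{cm^3/s}$. The CMB column is the Planck limit $f_{\rm eff}\langle\sigma v\rangle/M<3.2\times10^{-28}\,\mathrm{cm^3\,s^{-1}\,GeV^{-1}}$ [19], with the value $f_{\rm eff}\simeq0.4$ of [20] extended to these masses.*

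Other leptophilic channels need only a new value of $Y$. For annihilation into two light scalars that decay to $e^+e^-$, the leading-order spectrum is $dn/dE=4/M$, so $Y=2(1-y+y\ln y)$. The limits at 20, 30 and 40 TeV are then 1.5, 1.7 and $2.3\times10^{-23}\,\mathrm{cm^3/s}$.

The dependence on the inputs can be read from Eq. (14). Raising the magnetic ceiling to $8\ \mu$G weakens the limit at 20 TeV by a factor of 1.6. Lowering $\rho_\odot$ to $0.3\ \mathrm{GeV/cm^3}$ weakens it by a factor of 1.8.

The systematic errors of [1] are not included in $\kappa$. At $E_1=10$ TeV, the errors on $\Gamma_2$, the energy scale, $E_b$ and $F_0$ shift the logarithm of the limit by 0.49, 0.33, 0.13 and 0.10, respectively. Added in quadrature, they amount to a factor of 1.9.

To compare with satellite experiments, we estimate the signal they would see at our limit for $M=20$ TeV. The usual local approximation, with a loss coefficient of $1.4\times10^{-16}\ \mathrm{GeV^{-1}s^{-1}}$, gives $E^2\Phi\simeq7\times10^{-4}\ \mathrm{GeV\,m^{-2}sr^{-1}s^{-1}}$.

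- The positron half of this signal is 0.8% of the best-fit positron flux of [5] at 500 GeV. A background-free limit from those data is weaker than ours by two orders of magnitude.
- The signal is about 7% of the flux in the last three DAMPE bins, whose errors are about 60% [3].
- CALET would record about 1.2 signal events above 7.5 TeV, even at full efficiency. It observes four candidates [4], so its background-free limit is about eight times weaker than ours.

Between about 13 and 40 TeV our limit is also below the CMB limit, by up to a factor of 1.5. This margin is smaller than the uncertainties above, so the two should be regarded as comparable. Gamma-ray searches towards the Galactic Centre [21, 22] and dwarf galaxies [23] can reach smaller cross sections. They depend on the dark matter distribution in those targets, whereas Eq. (14) depends only on its distribution near the Sun.

## 6 Conclusions

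We have derived a lower bound on the electron and positron flux from dark matter annihilation and applied it to the H.E.S.S. spectrum.

*(i)* In the variable $1/E$, the step in a Compton scattering does not depend on the electron energy. Discrete Klein-Nishina cooling is therefore dominated by a process with independent increments. This leads to Eq. (5), which holds for arbitrary inhomogeneous fields below given ceilings and is sharp at the spectral edge.

*(ii)* The background used in the earlier analysis of the H.E.S.S. data [10] exceeds the measured flux tenfold at 10 TeV. The limit obtained with it does not have its nominal confidence level.

*(iii)* Under the assumption of Eq. (12), and with no background model, the cross section into $e^+e^-$ is below about $(1\text{–}2.6)\times10^{-23}\,\mathrm{cm^3/s}$ for masses between 5 and 40 TeV. From 10 TeV upwards, this is the strongest background-free cosmic-ray limit known to us.

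*(iv)* These limits remain well above the thermal cross section, and the thermal mass limits of [5, 8, 9] are unchanged. Applying Eq. (5) to the H.E.S.S. event counts and exposure would replace Eq. (12) by a bound with an exact confidence level.
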